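\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\lbd{\lambda}
\def\eps{\varepsilon}
\def\Ga{\Gamma}
\def\bF{{\bar F}}
\def\bG{{\bar G}}
\def\D{{\rm D}}
\def\I{{\rm I}}
\def\A{{\bf A}}
\def\B{{\bf B}}
\def\F{{\bf F}}
\def\G{{\bf G}}
\def\GG{{\bf \Gamma}}
\def\L{{\bf L}}
\def\W{{\bf W}}
\def\X{{\bf X}}
\def\Z{{\bf Z}}
\def\Un{{\bf 1}}
\def\cN{{\mathcal N}}
\def\esp{{\mathbb E}}
\def\pb{{\mathbb P}}
\def\rl{{\mathbb R}}
\def\elaw{\stackrel{d}{=}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Fractional hazard rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Extreme distribution; Fractional differential equation; Hazard rate; Kilbas-Saigo function; Log-convexity; Stable subordinator}

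\subjclass[2020]{26A33; 33E12; 45D05; 60E05; 60G52; 60G70}

\begin{abstract}
For $\a\in(0,1)$ we study when the equation $\D^\a F=\lbd h\,(1-F)$ is solved by a distribution function. Boudabsa, Simon and Vallois treated power and exponential functions $h$, and asked for other examples. Assuming only that $h$ is non-negative and measurable, we prove uniqueness and we characterize existence for every $\lbd>0$ by an explicit monotonicity condition. In general, a solution exists if and only if $\lbd$ does not exceed a critical value, which is determined by a sequence of inequalities when the fractional integral of $h$ is continuous. We also show that the fractional Weibull, Fr\'echet and Gumbel laws are the only limit types as $\lbd\to\infty$, and we find their domains of attraction. Finally, we prove the conjectured optimal lower bound for the Kilbas-Saigo function of the Fr\'echet case.
\end{abstract}

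\maketitle

\section{Introduction and statement of the main results}

An absolutely continuous distribution function $F$, with survival function $\bF=1-F$, is determined by its hazard rate $h=F'/\bF$. Every non-negative function whose primitive runs from $0$ to $\infty$ is a hazard rate, and multiplying it by an integer $n$ amounts to taking the minimum of $n$ independent copies. By the Fisher-Tippett-Gnedenko theorem \cite{Gn}, the non-degenerate limits of such minima, after affine normalization, are of one of the types
\begin{equation}\label{class}
\W_\rho=\L^{1/\rho},\qquad -\F_\rho=-\L^{-1/\rho},\qquad \G=\log\L ,
\end{equation}
where $\rho>0$ and $\L$ is a unit exponential random variable.

Boudabsa, Simon and Vallois \cite{BSV} replaced $F'$ by a derivative of order $\a\in(0,1)$. Let $\sigma$ be the $\a$-stable subordinator with $\esp[e^{-s\sigma_t}]=e^{-ts^\a}$, independent of $\L$. Up to a reflection in the second case and a dilation in the third, Theorems 1.1--1.3 of \cite{BSV} state that for every $\lbd>0$, each of the functions $\lbd x^{\rho-\a}$ on $(0,\infty)$, $\lbd|x|^{-\rho-\a}$ on $(-\infty,0)$ and $\lbd e^x$ on $\rl$ is the fractional hazard rate of a unique law. These laws are
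\begin{equation}\label{frac}
\begin{aligned}
\W_{\a,\lbd,\rho}&=\W_\rho\times\Big(\lbd\int_0^\infty(1-\sigma_t)_+^{\rho-\a}\,dt\Big)^{-1/\rho},\\
-\F_{\a,\lbd,\rho}&=-\F_\rho\times\Big(\lbd\int_0^\infty(1+\sigma_t)^{-\rho-\a}\,dt\Big)^{1/\rho},\\
\G_{\a,1}-\log\lbd&=\G-\log\Big(\lbd\int_0^\infty e^{-\sigma_t}\,dt\Big).
\end{aligned}
\end{equation}
The proofs in the first two cases go through the moments of infinite Beta products. For other rates, uniqueness is obtained in \cite{BSV} under growth conditions, and existence is left open in Remarks 2.2 (a) and 2.4 (a) therein. The present paper addresses this existence problem.

We take distribution functions left-continuous, $F(x)=\pb[X<x]$, and all products of random variables independent. We set
$$\D^\a F(x)=\frac{1}{\Ga(1-\a)}\int_{(-\infty,x)}\frac{dF(s)}{(x-s)^\a},\qquad \I^\a f(x)=\frac{1}{\Ga(\a)}\int_0^\infty y^{\a-1}f(x-y)\,dy .$$
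The link with the operators of \cite{BSV} is recalled in the Appendix. Fix $b\in(-\infty,\infty]$ and a measurable function $h:(-\infty,b)\to[0,\infty)$ which is not a.e.\ zero. By a \emph{solution} we mean a distribution function $F$ such that
\begin{equation}\label{E}
\D^\a F=\lbd\,h\,\bF\quad\mbox{a.e. on }(-\infty,b),\qquad F(b)=1 .
\end{equation}
Let $a\in[-\infty,b)$ be the essential infimum of $\{h>0\}$, and put
$$H=\I^\a h,\qquad g(x)=\begin{cases}(x-a)^\a h(x)&\mbox{if }a>-\infty,\\ h(x)&\mbox{if }a=-\infty.\end{cases}$$
We will often refer to the boundary conditions
\begin{equation}\label{B}
H<\infty\ \mbox{ on }(-\infty,b),\qquad H(-\infty)=0,\qquad H(b-)=\infty .
\end{equation}
The first theorem describes all the functions $h$ for which the conclusion of \cite{BSV} holds.

\begin{theo}\label{all}
For every $\lbd>0$, equation \eqref{E} has at most one solution $F_\lbd$. The following are equivalent.
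\begin{itemize}
\item[(i)] There is a solution for every $\lbd>0$.
\item[(ii)] There is a solution for arbitrarily large values of $\lbd$.
\item[(iii)] \eqref{B} holds, and $g$ is a.e.\ equal to a non-decreasing function on $(a,b)$.
\end{itemize}
In this case, if $h$ is modified on a null set so that $g$ is non-decreasing and left-continuous, then $F_\lbd$ is the distribution function of
$$\X_\lbd=\inf\{x\in(a,b):\ \lbd\A(x)>\L\},$$
where
$$\A(x)=\begin{cases}\displaystyle (x-a)^\a\int_0^\infty h\big(x-(x-a)\sigma_t\big)\,dt&\mbox{if }a>-\infty,\\[3mm] \displaystyle\int_0^\infty h(x-\sigma_t)\,dt&\mbox{if }a=-\infty.\end{cases}$$
\end{theo}

In the three settings of \cite{BSV} this reads as follows, with monotonicity understood up to a null set.

\begin{coro}\label{three}
Let $h$ be positive and measurable. A distribution function solving the equation below exists for every $\lbd>0$ if and only if the accompanying condition holds.
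\begin{itemize}
\item[(W)] $\D^\a_{0+}F=\lbd h\bF$ on $(0,\infty)$ with $F(0+)=0$: the function $x^\a h(x)$ is non-decreasing, with limits $0$ at $0$ and $\infty$ at $\infty$.
\item[(F)] $\D^\a_-\bF=\lbd hF$ on $(0,\infty)$ with $F(0+)=0$: the function $h$ is non-increasing, and $x^{\a-1}h(x)$ is integrable at $\infty$ but not at $0$.
\item[(G)] $\D^\a_+F=\lbd h\bF$ on $\rl$: the function $h$ is non-decreasing, and $|x|^{\a-1}h(x)$ is integrable at $-\infty$.
\end{itemize}
\end{coro}

We turn to a single value of $\lbd$. For $\a=0$ and for $\a=1$, a solution exists if and only if $H$ increases from $0$ to $\infty$, regardless of $\lbd$; see Section 2 of \cite{BSV}. The intermediate orders display a threshold.

\begin{theo}\label{crit}
There exists $\lbd_*=\lbd_*(h)\in[0,\infty]$ such that \eqref{E} has a solution if and only if $\lbd\le\lbd_*$. If $\lbd_*>0$, then $H$ is non-decreasing and satisfies \eqref{B}. If $F_\lbd$ exists and $0<\lbd'<\lbd$, then the functions
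$$\bF_\lbd^{1/\lbd}\big/\bF_{\lbd'}^{1/\lbd'}\qquad\mbox{and}\qquad \bF_\lbd^{1/\lbd}\,e^{H}$$
are non-decreasing on $(-\infty,b)$.
\end{theo}

We will see that $\lbd_*$ takes every value in $[0,\infty]$, even when $H$ increases from $0$ to $\infty$, so the criterion of the boundary cases fails for every $\a\in(0,1)$. We will also see that the set of fractional hazard rates is not convex, so no family of linear inequalities on $h$ can describe it. There is however an exact non-linear criterion. For a diffuse measure $\mu\ge0$ on $(-\infty,b)$ which is finite on each $(-\infty,x)$ with $x<b$, define the measure
$$\cN\mu\,(dx)=\frac{\sin\pi\a}{\pi}\left(\iint_{s<t<x}\frac{(t-s)^{1-\a}\,e^{\mu(s,t)}}{(x-s)(x-t)^{1-\a}}\,\mu(ds)\,\mu(dt)\right)dx .$$

\begin{theo}\label{test}
Assume that $H$ is continuous, non-decreasing and satisfies \eqref{B}. Set $\mu_0=0$ and $\mu_{n+1}=(\lbd\,dH-\cN\mu_n)^+$. Then \eqref{E} has a solution if and only if
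\begin{equation}\label{Cn}
\cN\mu_n\le\lbd\,dH
\end{equation}
for every even $n$. This is the case as soon as \eqref{Cn} holds for one odd $n$.
\end{theo}

The function $H$ is continuous under the assumptions of the uniqueness theorems of \cite{BSV}, so Theorems \ref{crit} and \ref{test} decide existence for all the rates considered there. We do not have a closed formula for $\lbd_*$, and we have not extended Theorem \ref{test} to discontinuous $H$.

The last theorem shows that the laws \eqref{frac} are extreme distributions in the original sense of the term.

\begin{theo}\label{FTG}
Assume {\rm (iii)} of Theorem \ref{all}, and let $\Z_n$ be the minimum of $n$ independent random variables with survival function $e^{-H}$ on $(-\infty,b)$. Let $c_n>0$ and $d_n\in\rl$. Then $(\X_n-d_n)/c_n$ has a non-degenerate limit in law if and only if $(\Z_n-d_n)/c_n$ has one. The first limit is of type $\W_{\a,1,\rho}$, $-\F_{\a,1,\rho}$ or $\G_{\a,1}$ according as the second is of type $\W_\rho$, $-\F_\rho$ or $\G$. In particular, there is no other limit type.
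\end{theo}

Let us comment on related work. Feynman-Kac formulas for equations of Caputo type on a half-line are known, see \cite{HK,Ko}. Section 2 adapts this idea to the whole line and to rates which are only measurable. For a constant rate, the monotonicity of the solution belongs to the theory of completely positive kernels of Cl\'ement and Nohel \cite{CN}; see \cite{FL} for non-linear equations. A sufficient condition with the weight $x^\a$ appears in \cite{Zh}, for Riemann-Liouville equations with a non-negative right-hand side. We are not aware of an earlier necessary and sufficient condition for variable rates. The positivity arguments of Section 3.1 use the induction of Kaluza \cite{Ka} for log-convex sequences.

Section 2 deals with uniqueness, and Section 3 contains the proofs of the above statements. The equivalence in Theorem \ref{all} and the whole of Theorem \ref{crit} are established there for a class of subordinators with a log-convex L\'evy tail. In Section 4 we give examples, we show that log-convexity cannot be dispensed with, and we prove the lower bound on the Kilbas-Saigo function conjectured in \cite{BSV,BS}.

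\section{Uniqueness results for general hazard rates}

In this section and in Sections 3.1--3.3, unless the stable case is specified, $k$ is any function such that
\begin{equation}\tag{K}
\begin{gathered}
k=0\mbox{ on }(-\infty,0],\qquad k\mbox{ is positive, non-increasing and log-convex on }(0,\infty),\\
k(0+)=\infty,\qquad k(\infty)=0,\qquad \textstyle\int_0^1k<\infty,
\end{gathered}
\end{equation}
and $\sigma$ is the driftless subordinator whose L\'evy measure has tail $k$. The stable case is $k(x)=x^{-\a}/\Ga(1-\a)$. We replace $\D^\a$ and $\I^\a$, in \eqref{E} and in the definition of $H$, by
$$\D F(x)=\int k(x-s)\,dF(s),\qquad \I f(x)=\esp\int_0^\infty f(x-\sigma_t)\,dt .$$
The function $\D F$ is locally integrable. As recalled in the Appendix, $\I$ is the convolution with a function $\ell\ge0$ carried by $(0,\infty)$, and
\begin{equation}\label{Son}
k*\ell=\Un_{(0,\infty)}\quad\mbox{everywhere.}
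\end{equation}

\begin{prop}\label{FK}
Let $d\le\infty$, let $f:(-\infty,d)\to[0,\infty)$ be measurable, and let $F$ be a distribution function with $\D F=f\bF$ a.e.\ on $(-\infty,d)$. Then for every $x<d$ one has $\I f(x)<\infty$,
\begin{equation}\label{FKf}
\bF(x)=\esp\Big[\exp\Big\{-\int_0^\infty f(x-\sigma_t)\,dt\Big\}\Big],
\end{equation}
and
\begin{equation}\label{two}
e^{-\I f(x)}\le\bF(x)\le\frac{1}{1+\I f(x)}\cdot
\end{equation}
\end{prop}

\begin{proof}
If $\bF(x)=0$, then $\D F>0=f\bF$ on $(x,d)$, which is excluded. By \eqref{Son} and Tonelli's theorem, $F=\I(\D F)=\I(f\bF)$ on $(-\infty,d)$. Since $\bF$ is non-increasing, this gives $F(x)\ge\bF(x)\,\I f(x)$. Hence $\I f(x)$ is finite and the upper bound in \eqref{two} holds.

Put $Y_t=x-\sigma_t$ and $A_t=\int_0^tf(Y_s)\,ds$, so that $\esp[A_\infty]=\I f(x)<\infty$. By the Markov property, $F(Y_t)$ is the conditional expectation of $\int_t^\infty\bF(Y_s)\,dA_s$ given the past at time $t$. Therefore
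$$\esp\int_0^\infty F(Y_t)e^{-A_t}dA_t=\esp\int_0^\infty\bF(Y_s)(1-e^{-A_s})\,dA_s=F(x)-\esp\int_0^\infty\bF(Y_s)e^{-A_s}dA_s .$$
As $F+\bF=1$, we get $F(x)=\esp\int_0^\infty e^{-A_t}dA_t=1-\esp[e^{-A_\infty}]$, which is \eqref{FKf}. The lower bound in \eqref{two} follows from Jensen's inequality.
\end{proof}

In particular \eqref{E} has at most one solution, and if it has one, then \eqref{two} with $f=\lbd h$ shows that \eqref{B} holds.

\begin{lem}\label{inj}
Let $f\ge0$ be measurable on $(-\infty,d)$, with $\I f$ bounded on $(-\infty,y]$ for every $y<d$. Then $\I f$ determines $f$ almost everywhere.
\end{lem}

\begin{proof}
For $x<y<d$, the function $\varphi(t)=k(y-t)-k(x-t)$ is integrable on $\rl$ and vanishes for $t\ge y$. By Fubini's theorem and \eqref{Son},
$$\int\varphi(t)\,\I f(t)\,dt=\int f(s)\big(\Un_{\{s<y\}}-\Un_{\{s<x\}}\big)\,ds=\int_x^yf(s)\,ds .\qedhere$$
\end{proof}

We end this section with a formula for the stable case. Let $F$ be any distribution function and $b_F=\sup\{x:\bF(x)>0\}$. On $(-\infty,b_F)$, put $h_F=\D^\a F/\bF$ and $H_F=\I^\a h_F$. Write $\B_{p,q}$ for a Beta random variable, and $\B=\B_{1-\a,\a}$. Tonelli's theorem and an affine change of variable give
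\begin{equation}\label{HF}
H_F(x)=\int_{(-\infty,x)}\esp\left[\frac{1}{\bF(s+(x-s)\B)}\right]dF(s),\qquad x<b_F .
\end{equation}
This function is non-decreasing and left-continuous, and \eqref{two} holds with $\I f=H_F$.

\section{Proof of the main theorems}

The solutions will be constructed as limits of finitely supported laws. For $\eps>0$, set $k_\eps(x)=k(\eps\lceil x/\eps\rceil)$ and $\D_\eps F=k_\eps*dF$. Set also $k_0=k$ and $\D_0=\D$.

\begin{lem}\label{app}
If $F_n\to F$ weakly and $0\le\eps_n\to0$, then $\D_{\eps_n}F_n\to\D F$ in $L^1_{\rm loc}(\rl)$. In particular, along a subsequence, $\D_{\eps_n}F_n\to\D F$ and $\bF_n\to\bF$ a.e.
\end{lem}

\begin{proof}
Since $k(x+\eps)\le k_\eps(x)\le k(x)$ for $x>0$, we have $\|\D F_n-\D_{\eps}F_n\|_{L^1(\rl)}\le\int_0^\eps k$. If $J$ is a bounded interval, the map $s\mapsto k(\cdot-s)$ is bounded and continuous from $\rl$ to $L^1(J)$. Choosing $X_n\to X$ a.s.\ with laws $F_n$ and $F$, we get
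$$\|\D F_n-\D F\|_{L^1(J)}\le\esp\,\|k(\cdot-X_n)-k(\cdot-X)\|_{L^1(J)}\to0 .\qedhere$$
\end{proof}

\subsection{A discrete equation}

Fix $\eps>0$ and put $\kappa_j=k((j+1)\eps)$ for $j\ge0$. By (K), the ratio $\kappa_{j+1}/\kappa_j$ is non-decreasing and $\kappa_j$ decreases strictly to $0$. Put $\nu_j=\kappa_{j-1}-\kappa_j>0$ for $j\ge1$. Given $h_0,\dots,h_N\ge0$ and $\lbd>0$, we consider the system
\begin{equation}\label{disc}
\sum_{j=0}^n\kappa_{n-j}\,p_j=\lbd h_nu_n,\qquad 0\le n\le N,
\end{equation}
where $p_j=u_{j-1}-u_j$ and $u_j=1$ for all $j<0$. A summation by parts turns it into
\begin{equation}\label{disc2}
\sum_{j<n}\nu_{n-j}(u_j-u_n)=\lbd h_nu_n,\quad\mbox{that is,}\quad(\kappa_0+\lbd h_n)\,u_n=\sum_{j<n}\nu_{n-j}u_j,
\end{equation}
where $j$ runs over all integers less than $n$. Hence there is a unique solution, and each $u_n=u_n(\lbd)$ is positive, smooth and non-increasing in $\lbd$. If all $p_j\ge0$ and $c\in\rl$, then the distribution function $F$ of the law
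\begin{equation}\label{law}
\sum_{j=0}^Np_j\,\delta_{c+j\eps}+u_N\,\delta_{c+(N+1)\eps}
\end{equation}
satisfies $\bF=u_n$ and $\D_\eps F=\lbd h_n\bF$ on $(c+n\eps,c+(n+1)\eps]$, for $0\le n\le N$.

\begin{lem}\label{d1}
If $h_n/\kappa_n$ is non-decreasing, then $p_n\ge0$ for all $n$ and $\lbd$.
\end{lem}

\begin{proof}
By \eqref{disc}, $(\kappa_0+\lbd h_n)\,p_n=\lbd h_nu_{n-1}-\sum_{j=0}^{n-1}\kappa_{n-j}p_j$. Thus $p_0\ge0$. If $p_0,\dots,p_{n-1}\ge0$, then
$$\sum_{j=0}^{n-1}\kappa_{n-j}p_j\le\frac{\kappa_n}{\kappa_{n-1}}\sum_{j=0}^{n-1}\kappa_{n-1-j}p_j=\frac{\kappa_n}{\kappa_{n-1}}\,\lbd h_{n-1}u_{n-1}\le\lbd h_nu_{n-1},$$
so that $p_n\ge0$.
\end{proof}

\begin{lem}\label{d2}
Assume $p_0,\dots,p_N>0$ for $\lbd=1$. Then for every $\theta\in(0,1)$, the sequence $u_n(\theta)/u_n(1)^\theta$ is non-increasing on $\{-1,\dots,N\}$.
\end{lem}

\begin{proof}
Put $\tau_i=\log(u_{i-1}/u_i)$ and $\eta_i=\tau_i-\lbd\tau_i'=-\lbd^2(\tau_i/\lbd)'$, where the prime is the derivative in $\lbd$. We claim that
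\begin{equation}\label{claim}
\tau_0,\dots,\tau_N>0\ \mbox{ at some }\lbd\quad\Longrightarrow\quad\eta_0,\dots,\eta_N\ge0\ \mbox{ at this }\lbd .
\end{equation}
Granting this, let $(\lbd_0,1]$ be the largest interval of this form, with $\lbd_0\ge0$, on which all $\tau_i$ are positive. On it $\tau_i/\lbd$ is non-increasing, so $\tau_i(\lbd)\ge\lbd\tau_i(1)$. By continuity this forces $\lbd_0=0$. The inequalities $\tau_i(\theta)\ge\theta\tau_i(1)$ are the statement of the lemma.

To prove \eqref{claim}, fix $n$ and put $\Delta_j=\log(u_j/u_n)=\tau_{j+1}+\dots+\tau_n$. Equation \eqref{disc2} reads $\sum_{j<n}\nu_{n-j}(e^{\Delta_j}-1)=\lbd h_n$, and the right-hand side is invariant under $\lbd\,d/d\lbd$. Applying this operator and multiplying by $u_n$, we obtain
$$\sum_{j<n}\nu_{n-j}u_j\,(\Delta_j-\lbd\Delta_j')=\sum_{j<n}\nu_{n-j}u_j\Big(\Delta_j-1+\frac{u_n}{u_j}\Big).$$
Both brackets are sums over $i\in\{j+1,\dots,n\}$, of $\eta_i$ and of
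$$\omega_{n,i}=\tau_i-u_n\Big(\frac1{u_i}-\frac1{u_{i-1}}\Big)$$
respectively, and these terms vanish for $i<0$. Exchanging the summations, we get the triangular system
\begin{equation}\label{tri}
\sum_{i=0}^nK_{n,i}\,\eta_i=\sum_{i=0}^nK_{n,i}\,\omega_{n,i},\qquad K_{n,i}=\sum_{j<i}\nu_{n-j}u_j>0 .
\end{equation}
Now $\omega_{i,i}=\tau_i-1+e^{-\tau_i}\ge0$, and $\omega_{n,i}$ is non-decreasing in $n\ge i$ because $u_n$ decreases. Thus the right-hand side of \eqref{tri}, as a sequence in $n$, is a combination with non-negative coefficients of the sequences $q_n=K_{n,i}\Un_{\{n\ge m\}}$, $0\le i\le m\le N$. By linearity, it suffices to show that the solution $\xi$ of $\sum_{j=0}^nK_{n,j}\xi_j=q_n$ is non-negative for each such $q$.

We first check that
\begin{equation}\label{TP}
i\mapsto K_{n,i}/K_{n-1,i}\quad\mbox{is non-increasing on }\{0,\dots,n-1\}.
\end{equation}
Let $r=n-i\ge2$. Summing by parts, $K_{n,i}=\kappa_{n-i}u_{i-1}+\sum_{l=0}^{i-1}\kappa_{n-l}p_l$, and likewise for $K_{n-1,i}$. By log-convexity,
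$$\frac{K_{n,i}}{K_{n-1,i}}\ge\frac{\kappa_r}{\kappa_{r-1}}\ge\frac{\nu_r}{\nu_{r-1}},$$
where the second inequality holds because $\nu_r/\kappa_r=\kappa_{r-1}/\kappa_r-1$ is non-increasing in $r$. Passing from $i$ to $i+1$ adds $\nu_ru_i$ to the numerator and $\nu_{r-1}u_i$ to the denominator. This proves \eqref{TP}.

Finally, $\xi_j=0$ for $j<m$ and $\xi_m>0$. If $n>m$ and $\xi_m,\dots,\xi_{n-1}\ge0$, then \eqref{TP} and $i\le m$ give
$$\sum_{j=m}^{n-1}K_{n,j}\,\xi_j\le\frac{K_{n,i}}{K_{n-1,i}}\sum_{j=m}^{n-1}K_{n-1,j}\,\xi_j=\frac{K_{n,i}}{K_{n-1,i}}\,q_{n-1}=q_n,$$
whence $\xi_n\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{all}}

We begin with a local existence result.

\begin{lem}\label{loc}
Let $c<d$ be real numbers and let $\gamma:(c,d]\to[0,\infty)$ be non-decreasing. There is a distribution function $F$, carried by $[c,d]$, such that $\D F=k(\cdot-c)\,\gamma\,\bF$ a.e.\ on $(c,d)$.
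\end{lem}

\begin{proof}
Take $\eps=(d-c)/(N+1)$, $\lbd=1$ and $h_n=\kappa_n\gamma(c+(n+1)\eps)$. By Lemma \ref{d1}, formula \eqref{law} defines a law $F_N$ on $[c,d]$, and
$$\D_\eps F_N(x)=k_\eps(x-c)\,\gamma\big(c+\eps\lceil(x-c)/\eps\rceil\big)\,\bF_N(x),\qquad x\in(c,d).$$
By Lemma \ref{app}, any weak limit point of $F_N$ as $N\to\infty$ has the required property.
\end{proof}

Here is the characterization for a general kernel.

\begin{prop}\label{gen}
Under {\rm (K)}, each of the assertions {\rm (i)} and {\rm (ii)} of Theorem \ref{all} is equivalent to the conjunction of \eqref{B} and
\begin{equation}\label{M}
\mbox{for every }c\in(a,b),\quad\frac{h}{k(\cdot-c)}\ \mbox{ is a.e.\ equal to a non-decreasing function on }(c,b).
\end{equation}
\end{prop}

\begin{proof}
Assume \eqref{B} and \eqref{M}, and fix $\lbd>0$. Choose $a<c_n<d_n<b$ with $c_n\downarrow a$ and $d_n\uparrow b$, and put $f_n=\lbd h\Un_{(c_n,b)}$. Lemma \ref{loc} provides distribution functions $F_n$, carried by $[c_n,d_n]$, with $\D F_n=f_n\bF_n$ a.e.\ on $(-\infty,d_n)$. By \eqref{two} and monotone convergence,
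$$e^{-\lbd H(x)}\le\liminf_n\bF_n(x)\le\limsup_n\bF_n(x)\le\frac1{1+\lbd H(x)},\qquad x<b .$$
By \eqref{B}, the sequence $F_n$ is tight and each limit point satisfies $F(b)=1$. By Lemma \ref{app}, such a limit point solves \eqref{E}. This proves (i), which implies (ii).

Assume now (ii). We saw in Section 2 that \eqref{B} holds. Fix $a<c<d<b$, and choose a real number $c'<c$ with $\int_{c'}^ch>0$. Write $\D F_\lbd=\varphi_\lbd+\psi_\lbd$, where
$$\varphi_\lbd(x)=\int_{(-\infty,c)}k(x-s)\,dF_\lbd(s),\qquad\psi_\lbd(x)=\int_{[c,\infty)}k(x-s)\,dF_\lbd(s).$$
The constant
$$C=\sup_{s<c}\ \frac{1}{k(d-s)}\int_{c'}^ck(x-s)\,dx$$
is finite. Indeed, for $s>c'-1$ the ratio is at most $\int_0^{c-c'}k\,/\,k(d-c'+1)$, and for $s\le c'-1$ log-convexity gives $k(c'-s)/k(d-s)\le k(1)/k(d-c'+1)$. Integrating \eqref{E} over $(c',c)$, where $\psi_\lbd$ vanishes, we obtain
$$0<\lbd\,\bF_\lbd(c)\int_{c'}^ch\le C\,\varphi_\lbd(d).$$
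Moreover $\varphi_\lbd\ge\varphi_\lbd(d)$ on $(c,d)$, and $\int_c^d\psi_\lbd\le\bF_\lbd(c)\int_0^{d-c}k$. Hence $\int_c^d\psi_\lbd/\varphi_\lbd=O(1/\lbd)$, and $\psi_\lbd/\varphi_\lbd\to0$ a.e.\ on $(c,d)$ along some sequence $\lbd\to\infty$. For a.e.\ $x\in(c,d)$, equation \eqref{E} can be written
$$\frac{h(x)}{k(x-c)}=\frac{\varphi_\lbd(x)}{\lbd\,k(x-c)\,\bF_\lbd(x)}\times\left(1+\frac{\psi_\lbd(x)}{\varphi_\lbd(x)}\right).$$
The first factor is non-decreasing, since by log-convexity so is $x\mapsto k(x-s)/k(x-c)$ for $s<c$. Thus $h/k(\cdot-c)$ is an a.e.\ limit of non-decreasing functions on $(c,d)$. Letting $d\uparrow b$ gives \eqref{M}.
\end{proof}

We now specialize to the stable case. Condition \eqref{M} says that $(x-c)^\a h(x)$ is non-decreasing on $(c,b)$ for every $c\in(a,b)$. Letting $c\downarrow a$, after a division by $|c|^\a$ if $a=-\infty$, shows that $g$ is non-decreasing. The converse holds because $(x-c)^\a$ and $((x-c)/(x-a))^\a$ increase on $(c,b)$. This proves the equivalence of (i), (ii) and (iii). Uniqueness was obtained in Section 2.

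It remains to identify the law. If $a>-\infty$, then
$$\A(x)=\int_0^\infty g\big(a+(x-a)(1-\sigma_t)\big)\,(1-\sigma_t)^{-\a}\,\Un_{\{\sigma_t<1\}}\,dt .$$
So in both cases $\A$ is non-decreasing and left-continuous on $(a,b)$, and $\{\X_\lbd\ge x\}=\{\lbd\A(x)\le\L\}$. By the self-similarity of $\sigma$, for each fixed $x\in(a,b)$ the variable $\A(x)$ is distributed as $\int_0^\infty h(x-\sigma_t)\,dt$. Hence $\pb[\X_\lbd\ge x]=\esp[e^{-\lbd\A(x)}]=\bF_\lbd(x)$ by \eqref{FKf}. \qed

\begin{proof}[Proof of Corollary \ref{three}]
In case (W) we have $a=0$, $b=\infty$ and $H(x)=\Ga(1-\a)\,\esp[g(x\B)]$. If $g$ is non-decreasing, then $H$ is finite, and its limits at $0$ and $\infty$ are $\Ga(1-\a)$ times those of $g$. By \eqref{two}, $F(0+)=0$ if and only if $H(0+)=0$.

In case (G), and in case (F) after the reflection $x\mapsto-x$, we have $a=-\infty$, with $b=\infty$ and $b=0$ respectively. For non-decreasing $h$, the function $H$ is finite if and only if $|x|^{\a-1}h(x)$ is integrable at $-\infty$, and then $H(-\infty)=0$ by dominated convergence. By monotone convergence, $H(b-)$ is infinite if $b=\infty$, and equals $\Ga(\a)^{-1}\int_0^\infty y^{\a-1}h(-y)\,dy$ if $b=0$.
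\end{proof}

\begin{rem}
For the three rates of \cite{BSV}, the variable $\A(x)$ is distributed as $x^\rho$, $|x|^{-\rho}$ or $e^x$ times the corresponding integral in \eqref{frac}. The factorizations \eqref{frac} follow at once, with no computation of moments.
\end{rem}

\subsection{Proof of Theorem \ref{crit}}

The argument is valid under (K). Suppose that \eqref{E} has a solution $F$ for some $\lbd$, and let $\theta\in(0,1)$. Replacing $h$ by $\lbd h$, we may assume $\lbd=1$.

Choose laws $F_n\to F$ weakly such that the support of $F_n$ is exactly $\{j/n:|j|\le n^2\}$, and put $f_n=\D_{1/n}F_n/\bF_n$ on $(-\infty,n]$. Then $F_n$ is of the form \eqref{law}, with $c=-n$, $\eps=1/n$, $\lbd=1$ and all $p_j>0$, the $h_j$ being the values of $f_n$. By Lemma \ref{d2}, the solution of \eqref{disc} with parameter $\theta$ defines through \eqref{law} a distribution function $G_n$. On $(-\infty,n]$ it satisfies
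$$\D_{1/n}G_n=\theta f_n\bG_n,\qquad\bG_n/\bF_n^\theta\ \mbox{ is non-increasing.}$$
Since $u_j(\lbd)$ is non-increasing in $\lbd$, we have $\bF_n\le\bG_n\le\bF_n^\theta$ on $\rl$. So $G_n$ is tight, and we may assume that $G_n\to G$ weakly, with $G(b)=1$. By Lemma \ref{app}, along a further subsequence, $f_n\to\D F/\bF=h$ a.e.\ on $(-\infty,b)$ and $\D_{1/n}G_n\to\D G$ a.e. Hence $G$ solves \eqref{E} with parameter $\theta$, and $\bG/\bF^\theta$ is non-increasing.

This shows that the admissible values of $\lbd$ form a possibly empty interval with endpoints $0$ and $\lbd_*$, and it gives the first monotonicity assertion. If $0<\lbd_*<\infty$ and $\lbd_n\uparrow\lbd_*$, then by \eqref{two} and \eqref{B} the sequence $F_{\lbd_n}$ is tight and its limit points satisfy $F(b)=1$. By Lemma \ref{app} they solve \eqref{E} for $\lbd=\lbd_*$.

Finally, \eqref{two} gives $\bF_{\lbd'}^{1/\lbd'}\to e^{-H}$ as $\lbd'\to0$. Therefore $H$ and $\bF_\lbd^{1/\lbd}e^H$ are non-decreasing. \qed

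\subsection{Proof of Theorem \ref{test}}

From now on we are in the stable case. The function
$$x\mapsto\frac{\sin\pi\a}{\pi}\,\frac{(t-s)^{1-\a}}{(x-s)(x-t)^{1-\a}},\qquad x>t,$$
is the density of $s+(t-s)/\B$. Hence, with $w_x(s,t)=\pb[s+(x-s)\B>t]$,
\begin{equation}\label{Nx}
\cN\mu\,(-\infty,x)=\iint_{s<t<x}w_x(s,t)\,e^{\mu(s,t)}\mu(ds)\,\mu(dt)\le e^{\mu(-\infty,x)}-1-\mu(-\infty,x).
\end{equation}
We first show that \eqref{E} has a solution if and only if there is a measure $\mu\ge0$ with
\begin{equation}\label{fix}
\mu+\cN\mu=\lbd\,dH .
\end{equation}
If $\bF(x)=e^{-\mu(-\infty,x)}$ with $\mu$ diffuse, then $dF=\bF\,d\mu$ and $\bF(s)/\bF(y)=1+\int_s^ye^{\mu(s,t)}\mu(dt)$ for $s<y$. Inserting this in \eqref{HF} gives $dH_F=\mu+\cN\mu$. Now if $F$ solves \eqref{E}, then $\mu=d(-\log\bF)\le\lbd\,dH$ by Theorem \ref{crit}, so $\mu$ is diffuse and \eqref{fix} holds. Conversely, if \eqref{fix} holds, then $\mu$ has infinite mass by \eqref{Nx} and \eqref{B}. The associated $F$ then satisfies $F(b)=1$ and $H_F=\lbd H$, so that $h_F=\lbd h$ a.e.\ by Lemma \ref{inj}.

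We solve \eqref{fix} by the classical two-sided iteration. Since $\cN$ is order preserving, the map $\mu\mapsto(\lbd\,dH-\cN\mu)^+$ is order reversing, and
$$0=\mu_0\le\mu_2\le\mu_4\le\dots\le\mu_3\le\mu_1=\lbd\,dH .$$
Thus \eqref{Cn} for one odd $n$ implies \eqref{Cn} for all even $n$. If $\mu$ solves \eqref{fix}, then $\mu_{2n}\le\mu\le\mu_{2n+1}$ by induction, so $\cN\mu_{2n}\le\cN\mu\le\lbd\,dH$.

Conversely, assume \eqref{Cn} for all even $n$, and put $\mu_-=\lim\mu_{2n}$ and $\mu_+=\lim\mu_{2n+1}$. By dominated convergence,
$$\mu_+=\lbd\,dH-\cN\mu_-,\qquad\mu_-\ge\lbd\,dH-\cN\mu_+ .$$
It remains to prove that $\zeta=\mu_+-\mu_-\ge0$ vanishes. Put $Z(x)=\zeta(-\infty,x)$, and suppose that $x_0=\inf\{x:Z(x)>0\}$ belongs to $[-\infty,b)$. We have $\zeta\le\cN\mu_+-\cN\mu_-$, so by \eqref{Nx}, $Z(x)$ is at most the integral of $w_x$ over $\{s<t<x\}$ against
$$\big(e^{\mu_+(s,t)}-e^{\mu_-(s,t)}\big)\mu_+(ds)\mu_+(dt)+e^{\mu_-(s,t)}\zeta(ds)\mu_+(dt)+e^{\mu_-(s,t)}\mu_-(ds)\zeta(dt).$$
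These three measures are carried by $\{t>x_0\}$. For $x>x_0$, set
$$r(x)=\lbd\int_{-\infty}^xw_x(s,x_0)\,dH(s)\ \ge\ \mu_+(x_0,x).$$
The first term contributes at most $e^{\lbd H(x)}Z(x)\,\lbd H(x)\,r(x)$, and the second at most $e^{\lbd H(x)}Z(x)\,r(x)$. The latter bound also holds for the third, because $w_x(s,t)\le w_x(s,x_0)$ for $t>x_0$. Thus
$$Z(x)\le e^{\lbd H(x)}\big(2+\lbd H(x)\big)\,r(x)\,Z(x).$$
But $r(x)\to0$ as $x\downarrow x_0$. If $x_0=-\infty$, this is because $r=\lbd H$. Otherwise, it is because $w_x(s,x_0)\to0$ for $s<x_0$ and $dH$ has no atom at $x_0$. So $Z$ vanishes immediately to the right of $x_0$, a contradiction. \qed

\subsection{Proof of Theorem \ref{FTG}}

For any distribution function $F$, let $\Theta F$ be the distribution function which equals $1-e^{-H_F}$ on $(-\infty,b_F)$ and $1$ on $(b_F,\infty)$. It is well defined by \eqref{HF} and \eqref{two}, and its right endpoint is $b_F$. The map $\Theta$ has the following properties.

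\smallskip
(a) It commutes with positive affine maps, by \eqref{HF}.

\smallskip
(b) It is injective. Indeed, $\Theta F$ determines $b_F$ and $H_F$, hence $h_F$ by Lemma \ref{inj}, hence $F$ by \eqref{FKf}.

\smallskip
(c) By \eqref{two}, $F$ is degenerate if and only if $\Theta F$ is, and the tightness of a sequence $\Theta F_n$ implies that of $F_n$.

\smallskip
(d) It is weakly continuous. To see this, let $F_n\to F$. For $x>b_F$ we have $\Theta F_n(x)\ge F_n(x)\to1$. For a continuity point $x<b_F$ of $F$, choose $X_n\to X$ a.s.\ with laws $F_n$ and $F$, independent of $\B$. For large $n$,
$$H_{F_n}(x)=\esp\left[\frac{\Un_{\{X_n<x\}}}{\bF_n(X_n+(x-X_n)\B)}\right].$$
The integrand is at most $1/\bF_n(x)$, which is bounded in $n$. It converges a.s.\ to the same expression for $X$ and $F$, because $X+(x-X)\B$ has no atom on $\{X<x\}$. Hence $H_{F_n}(x)\to H_F(x)$.

\smallskip
By (b), (c) and (d), a sequence $F_n$ has a non-degenerate weak limit if and only if $\Theta F_n$ has one, and $\Theta$ maps the first limit to the second. By (a), $\Theta$ maps the law of $(\X_n-d_n)/c_n$ to that of $(\Z_n-d_n)/c_n$. Finally, on $(0,\infty)$, $(-\infty,0)$ and $\rl$ respectively,
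$$\I^\a x_+^{\rho-\a}=\frac{\Ga(\rho+1-\a)}{\Ga(\rho+1)}\,x^\rho,\qquad\I^\a|x|^{-\rho-\a}=\frac{\Ga(\rho)}{\Ga(\rho+\a)}\,|x|^{-\rho},\qquad\I^\a e^x=e^x .$$
So $\Theta$ maps the three types \eqref{frac} onto the three types \eqref{class}. The classical theorem, together with (a) and (b), concludes the proof. \qed

\section{Further properties}

\subsection{On the critical value}

The following result shows that a gap in the support makes a law critical.

\begin{prop}\label{gap}
Let $F$ be a distribution function with $F(b_F)=1$. Suppose that there are $t<x<y<b_F$ with $0<F(t)<F(x)=F(y)$. Then $H_F(x)<H_F(y)$ and $\lbd_*(h_F)=1$.
\end{prop}

\begin{proof}
For $s<t$, the non-decreasing function $1/\bF$ is not constant on $(s,x)$, and $w_y(s,\cdot)>w_x(s,\cdot)$ on this interval. So the expectation in \eqref{HF} is strictly larger at $y$ than at $x$. Since $F(t)>0$, we get $H_F(x)<H_F(y)$.

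Clearly $\lbd_*\ge1$. Suppose $\lbd_*>1$. For $\lbd\in(1,\lbd_*)$ the function $\bF_\lbd^{1/\lbd}/\bF$ is non-decreasing by Theorem \ref{crit}, which forces $\bF_\lbd(x)=\bF_\lbd(y)$. By \eqref{FKf}, the variables $\int_0^\infty h_F(x-\sigma_v)\,dv$ and $\int_0^\infty h_F(y-\sigma_v)\,dv$ have Laplace transforms which agree on an interval. They have therefore the same mean, that is $H_F(x)=H_F(y)$, a contradiction.
\end{proof}

\begin{rem}
(a) Since $\lbd_*(ch)=\lbd_*(h)/c$, every value in $(0,\infty)$ is a critical value.

\smallskip
(b) The continuous function
$$h(x)=\frac{x_+^{1-\a}-(x-1)_+^{1-\a}+(x-2)_+^{1-\a}}{\Ga(2-\a)}$$
has $H(x)=\min(x_+,1)+(x-2)_+$, which is non-decreasing and satisfies \eqref{B} with $b=\infty$. Nevertheless $\lbd_*=0$. Indeed, by Theorem \ref{crit} a solution would be continuous and constant on $[1,2]$, and by \eqref{two} it would be positive at $1$. Proposition \ref{gap} would then give $H(1)<H(2)$.

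\smallskip
(c) Let $0<\rho<\a$, $h_1(x)=x^{\rho-\a}\Un_{\{x>0\}}$ and $h_2(x)=h_1(x-1)$. All positive multiples of $h_1$ and of $h_2$ are fractional hazard rates. The function $x^\a(h_1+h_2)(x)$ is unbounded near $1$, so by Theorem \ref{all}, $\lbd(h_1+h_2)/2$ is not a fractional hazard rate for large $\lbd$. The set of fractional hazard rates is thus star-shaped, by Theorem \ref{crit}, but not convex.
\end{rem}

\subsection{On the log-convexity of the kernel}

Proposition \ref{gen} and Theorem \ref{crit} hold under (K). They apply in particular to every driftless subordinator whose L\'evy measure is infinite and has a completely monotone density, such as the Gamma and tempered stable subordinators. The existence statement on which Proposition \ref{gen} rests actually characterizes log-convexity.

\begin{prop}
Let $k$ vanish on $(-\infty,0]$, and be continuous, positive, non-increasing on $(0,\infty)$ and integrable at zero. If the conclusion of Lemma \ref{loc} holds for all $c,d$ and $\gamma$, then $k$ is log-convex.
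\end{prop}

\begin{proof}
Fix $0<s<d$. Let $F_n$ be given by Lemma \ref{loc} on $[0,d]$, with $\gamma_n=n^{-1}+n\Un_{(s,d]}$. For a.e.\ $x\in(0,s)$ we have $k(x)F_n(x)\le\D F_n(x)\le k(x)/n$, so $F_n(s)\le1/n$. For $s'\in(s,d)$ we have
$$n\,\bF_n(s')\int_s^{s'}k\le\int_s^{s'}\D F_n\le\int_0^{s'-s}k .$$
Hence $F_n$ converges weakly to the Dirac mass at $s$. Lemma \ref{app} with $\eps_n=0$ does not use log-convexity. It shows that, along a subsequence, $(n+n^{-1})\bF_n\to k(\cdot-s)/k$ a.e.\ on $(s,d)$. So $k(\cdot-s)/k$ is non-increasing on $(s,\infty)$ for every $s>0$, and the continuous function $\log k$ is convex.
\end{proof}

\subsection{Optimal bounds for the distribution functions}

If $a=0$, then $\D^\a F(x)\ge x^{-\a}F(x)/\Ga(1-\a)$. Together with \eqref{two}, this shows that every solution satisfies, for a.e.\ $x\in(0,b)$,
$$\frac1{1+\lbd\,\Ga(1-\a)\,x^\a h(x)}\le\bF(x)\le\frac1{1+\lbd H(x)}\cdot$$
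These bounds are in \cite{Si,VZ} for a constant rate, and in \cite{BSV} for a power.

In the Fr\'echet case the relevant special function is the Kilbas-Saigo function $E_{\a,m,m-1/\a}$. With $\rho=\a m$, Section 3.2 of \cite{BSV} gives $E_{\a,m,m-1/\a}(z)=\esp[e^{zY}]$ for all complex $z$, where
\begin{equation}\label{mom}
Y=\int_0^\infty(1+\sigma_t)^{-\rho-\a}dt,\qquad\esp[Y^n]=\rho^{-n}\prod_{j=1}^n\frac{\Ga(j\rho+1)}{\Ga(j\rho+\a)}\cdot
\end{equation}
Put $\beta=1+1/m$. By Section 4.2 of \cite{BSV}, one has $E_{\a,m,m-1/\a}(-x)\sim(C_{\a,m}\,x)^{-\beta}$ as $x\to\infty$, with
$$C_{\a,m}^{-\beta}=(\a m)^{\a/m}\,\Ga(1+\a)\,G(1-\a;\a m)\,G(1+\a;\a m),$$
where $G(\cdot\,;\delta)$ is Barnes' double Gamma function normalized by $G(1;\delta)=1$. The next inequality is conjectured in Section 4.3 of \cite{BSV} and in Section 3 of \cite{BS}, and proved there for $m=1$. We write $\GG_p$ for a Gamma random variable and $\prec_{st}$ for the usual stochastic order.

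\begin{prop}
For every $\a\in(0,1)$ and $m>0$ one has $Y\prec_{st}C_{\a,m}\GG_\beta$. In particular,
$$E_{\a,m,m-\frac1\a}(-x)\ge\frac{1}{(1+C_{\a,m}\,x)^{1+\frac1m}},\qquad x\ge0,$$
and the constant is optimal.
\end{prop}

\begin{proof}
As in \cite{Si,BSV}, we cancel a common factor before comparing. The factor used here is the size-bias $W$ of order one of $Y$, with moments $\esp[W^n]=\esp[Y^{n+1}]/\esp[Y]$.

The function $s\mapsto\Ga(s+\a)/\Ga(s)$ is a Bernstein function, and so is
$$\Phi(s)=\frac{\Ga(\rho s+\rho+1+\a)}{\Ga(\rho s+\rho+1)}\cdot$$
By a theorem of Bertoin and Yor \cite{BY}, valid for every Bernstein function, there is a random variable $V\ge0$ with $\esp[V^n]=\Phi(1)\cdots\Phi(n)$. Put $R=\B_{\rho+\a,1-\a}^{\,\rho}$. From \eqref{mom} we obtain
$$\esp[R^n]\,\esp[W^n]=\esp[Y^n],\qquad\esp[V^n]\,\esp[W^n]=(\beta+1)\cdots(\beta+n).$$
Both $Y$ and $\GG_{\beta+1}$ are determined by their moments, so $Y\elaw R\times W$ and $\GG_{\beta+1}\elaw V\times W$. Consequently
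\begin{equation}\label{fac}
\GG_\beta\elaw\B_{\beta,1}\times V\times W,\qquad\esp[V^{-\beta}]\,\esp[W^{-\beta}]=\frac1{\Ga(\beta+1)},
\end{equation}
and the two negative moments are finite.

The Beta density defining $R$ is proportional to $y^{\rho+\a-1}(1-y)^{-\a}$, and $(\rho+\a)/\rho=\beta$. Hence $t^{-\beta}\,\pb[R\le t]$ increases on $(0,1]$ from some $q>0$ to $1$, and
\begin{equation}\label{R}
\min(1,qt^\beta)\le\pb[R\le t]\le t^\beta,\qquad t>0 .
\end{equation}
Define $C$ by $C^{-\beta}=q/\esp[V^{-\beta}]$. Then
$$\pb[C\,\B_{\beta,1}V\le t]=\esp\big[\min\big(1,(t/CV)^\beta\big)\big]\le\min(1,qt^\beta)\le\pb[R\le t].$$
So $R\prec_{st}C\,\B_{\beta,1}V$, and multiplying by $W$ gives $Y\prec_{st}C\,\GG_\beta$. This implies $\esp[e^{-xY}]\ge(1+Cx)^{-\beta}$.

Finally, by \eqref{R}, dominated convergence and \eqref{fac},
$$x^\beta\,\esp[e^{-xY}]=x^\beta\,\pb\Big[R\le\frac{\L}{xW}\Big]\longrightarrow q\,\Ga(\beta+1)\,\esp[W^{-\beta}]=C^{-\beta}\qquad\mbox{as }x\to\infty .$$
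Thus $C=C_{\a,m}$, and no smaller constant is possible.
\end{proof}

\section*{Appendix}

\subsection*{A.1. Fractional derivatives}
The Liouville derivative of $F$ on the line is $\D^\a_+F=(\I^{1-\a}F)'$. When $\I^{1-\a}F$ is finite, Tonelli's theorem gives $\I^{1-\a}F(x)=\int_{-\infty}^x\D^\a F$, so $\D^\a_+F=\D^\a F$ a.e. If $F$ is carried by $[0,\infty)$, this is the half-line derivative $\D^\a_{0+}F$. In all cases $\D^\a F$ equals the Marchaud derivative
$$\frac{\a}{\Ga(1-\a)}\int_0^\infty\frac{F(x)-F(x-y)}{y^{1+\a}}\,dy,$$
see \cite{SKM}. This is how we understand $\D_+^\a F$ when the left tail of $F$ is too heavy for $\I^{1-\a}F$ to converge. The operator $\D^\a_-$ is the conjugate of $\D^\a_+$ by the reflection $x\mapsto-x$.

\subsection*{A.2. The potential measure}
Under (K) the L\'evy measure $-dk$ is infinite and absolutely continuous. So $\sigma_t$ has a density for every $t>0$, by Theorem 27.7 in \cite{Sa}, and the potential measure $\int_0^\infty\pb[\sigma_t\in dy]\,dt$ has a density $\ell$. By Proposition III.2 in \cite{Be}, $k*\ell(x)$ is the probability that $\sigma$ passes over the level $x>0$ by a jump. By Theorem III.4 in \cite{Be}, this probability equals one for every $x>0$ when there is no drift, which is \eqref{Son}. In the stable case $\ell(y)=y^{\a-1}/\Ga(\a)$, so that $\I=\I^\a$ and \eqref{Son} is the Beta integral.

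\end{document}
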